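# A short proof that the periodic Hecke transfer matrix is a polynomial in the generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doikou and Smoktunowicz proved that the commuting Hamiltonians of the periodic spin chain with $R(\lambda)=P(1+\lambda\check r)$ are polynomials in $\check r_{12},\dots,\check r_{N-1,N},\check r_{N1}$. We give a short proof with no computation of the monodromy coefficients and no separate treatment of the periodic bond. The underlying identity is multilinear, so it suffices to check it on product operators $a\otimes b$, and these can be taken out of the auxiliary trace. The proof gives one formula for all the Hamiltonians. We also show that the range of the theorem is sharp.

## 1. The theorem

Let $V$ be a finite-dimensional complex vector space, let $P$ be the flip on $V\otimes V$, and let $N\ge2$. The factors of $V^{\otimes N}$ are called *sites*. They are labelled $1,\dots,N$, and arithmetic on these labels is cyclic. The label $0$ is reserved for an auxiliary copy of $V$. For $A\in\operatorname{End}(V\otimes V)$, we write $A_{ij}$ for $A$ with its first leg on factor $i$ and its second leg on factor $j$.

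Given $\check r\in\operatorname{End}(V\otimes V)$, put $R(\lambda)=P(1+\lambda\check r)$. The periodic transfer matrix is

$$
t(\lambda)=\operatorname{tr}_0\big(R_{0N}(\lambda)\cdots R_{01}(\lambda)\big)=\sum_{k=0}^N t^{(k)}\lambda^{N-k}.
$$

Let $\Pi$ be the cyclic shift, $\Pi(v_1\otimes\cdots\otimes v_N)=v_N\otimes v_1\otimes\cdots\otimes v_{N-1}$. Both $P_{0N}\cdots P_{01}$ and $P_{01}\Pi$ send $v_0\otimes\cdots\otimes v_N$ to $v_N\otimes v_0\otimes\cdots\otimes v_{N-1}$. Since $\operatorname{tr}_0P_{01}=1$, we have the familiar identity

$$
t^{(N)}=\operatorname{tr}_0(P_{0N}\cdots P_{01})=\Pi. \tag{1}
$$

Following [1], define the Hamiltonians by $H^{(N)}=\Pi$ and $H^{(k)}=t^{(k)}\Pi^{-1}$ for $0\le k\le N-1$.

For a proper subset $S\subsetneq\{1,\dots,N\}$, choose $j\notin S$. Let $\check r_S$ be the product of the operators $\check r_{n,n+1}$ with $n\in S$, written from left to right in the cyclic order $j-1,j-2,\dots,j+1$. The proof below shows that the choice of $j$ does not matter.

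**Theorem.**

(a) *For every $\check r\in\operatorname{End}(V\otimes V)$ and $1\le k\le N-1$,*

$$
H^{(k)}=\sum_{|S|=N-k}\check r_S. \tag{2}
$$

*In particular, $H^{(k)}$ is expressed exclusively in terms of $\check r_{12},\dots,\check r_{N-1,N}$ and $\check r_{N1}$, by a polynomial that does not depend on $V$ or $\check r$.*

(b) *If $\check r^2=1$ and $\check r_{12}\check r_{23}\check r_{12}=\check r_{23}\check r_{12}\check r_{23}$, then $H^{(0)},\dots,H^{(N)}$ commute with each other.*

The relations in (b) are those of the Hecke algebra $\mathcal H_N(q=1)$. The theorem therefore contains all of [1, Proposition 4.1], the universal result that Doikou and Smoktunowicz single out as a main result of their paper. The content of that proposition is (a). Part (b) is classical and is quoted in [1] from [3]. We prove it in Section 3 to keep this note self-contained.

### Previous work

The only proof of the proposition that I know of is the original one. The sequel [2] proves a counterpart for open chains.

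The proof in [1] first computes every coefficient of the monodromy matrix as a nested sum, by moving strings of flips past the operators $\check r$. It then takes the trace and reorders the words containing $\check r_{N1}$. The result consists of three families of nested sums, the last with an extra condition on the gaps between indices. In our notation, these families correspond to the cases

- $N\notin S$;
- $N\in S$ and $N-1\notin S$;
- $N\in S$ and $N-1\in S$.

Several related ideas are known in other settings. The words $\check r_S$ are the *cyclically decreasing* words of Postnikov [4] and Lam [5]. Korff and Stroppel [6, Proposition 5.13] express the transfer matrix of the phase model through cyclically ordered words. In work on the quantum inverse problem, a transfer matrix with one factor equal to $P$ is rewritten as a product of $R$-matrices [7]. Identity (3) below is a braid-form version of that fact. Splitting a two-site operator into product operators is a standard device for matrix product operators [8]. We do not use any result from these papers.

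### What is new

The main contribution is the proof of (a) in Section 2. It lets the operator on each bond vary independently, which reduces the theorem to a comparison of two tensor products, one site at a time. No flip is moved past a two-site operator, no word is reordered, and the three cases above do not arise.

The proof yields the single formula (2) and shows that (a) needs no relation on $\check r$. In Section 4 we also prove that (a) has no analogue for $H^{(0)}$, which is asserted without proof in [1].

## 2. Proof of (a)

Let $A^{[1]},\dots,A^{[N]}\in\operatorname{End}(V\otimes V)$, and suppose that $A^{[j]}=1$ for some $j$. We claim that

$$
\operatorname{tr}_0\Big((PA^{[N]})_{0N}\cdots(PA^{[1]})_{01}\Big)
= A^{[j-1]}_{j-1,\,j}\;A^{[j-2]}_{j-2,\,j-1}\cdots A^{[j+1]}_{j+1,\,j+2}\;\Pi . \tag{3}
$$

Both sides are linear in each $A^{[n]}$ with $n\ne j$. We may therefore assume that $A^{[n]}=a_n\otimes b_n$ for all $n$, where $a_n,b_n\in\operatorname{End}V$ and $a_j=b_j=1$.

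Now
$$P(a_n\otimes b_n)=(1\otimes a_n)\,P\,(1\otimes b_n).$$
In this form, both $a_n$ and $b_n$ act on site $n$, which no other factor under the trace touches. So they come out of the trace, $a_n$ to the left and $b_n$ to the right. By (1), the left side of (3) equals

$$
\Big(\bigotimes_n a_n\Big)\,\Pi\,\Big(\bigotimes_n b_n\Big)=\Big(\bigotimes_n a_nb_{n-1}\Big)\,\Pi .
$$

This is also the right side of (3). Indeed, in the product there, site $n$ receives $a_n$ from $A^{[n]}$ and, to its right, $b_{n-1}$ from $A^{[n-1]}$. The only omitted contributions are $a_j$ and $b_j$, which equal $1$. This proves (3).

Finally, expand each factor $R(\lambda)=P+\lambda P\check r$ in $t(\lambda)$. The coefficient $t^{(k)}$ is the sum, over all $S$ with $|S|=N-k$, of the left side of (3) with $A^{[n]}=\check r$ for $n\in S$ and $A^{[n]}=1$ otherwise. If $k\ge1$, there is some $j\notin S$. By (3), the term indexed by $S$ equals $\check r_S\Pi$ for any such $j$. This proves (2). ∎

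For example, when $N=3$,

$$
H^{(2)}=\check r_{12}+\check r_{23}+\check r_{31},\qquad
H^{(1)}=\check r_{23}\check r_{12}+\check r_{31}\check r_{23}+\check r_{12}\check r_{31}.
$$

## 3. Proof of (b)

This is the standard argument [3, 9]. Put $s=\check r_{12}$ and $s'=\check r_{23}$. Since $s^2=1$,

$$
(1+us)\big(1+(u+v)s'\big)(1+vs)=1+uv+(u+v)\big(s+s'+u\,ss'+v\,s's+uv\,ss's\big).
$$

The same expansion holds with $(s,u)$ and $(s',v)$ interchanged. By the braid relation, this interchange leaves the right side unchanged, so the two left sides are equal. Substitute $1+z\check r=PR(z)$, move the flips to the left, and cancel $P_{12}P_{23}P_{12}=P_{23}P_{12}P_{23}$. This gives the Yang–Baxter equation

$$
R_{23}(u)R_{13}(u+v)R_{12}(v)=R_{12}(v)R_{13}(u+v)R_{23}(u).
$$

Let $T_0(\lambda)=R_{0N}(\lambda)\cdots R_{01}(\lambda)$, and let $0'$ be a second auxiliary space. Applying the Yang–Baxter equation once at each site gives

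$$
R_{00'}(\lambda-\mu)\,T_0(\lambda)T_{0'}(\mu)=T_{0'}(\mu)T_0(\lambda)\,R_{00'}(\lambda-\mu).
$$

The operator $R(z)$ is invertible for $z\ne\pm1$. Multiplying by $R_{00'}(\lambda-\mu)^{-1}$ and tracing over $0$ and $0'$ gives $t(\lambda)t(\mu)=t(\mu)t(\lambda)$ whenever $\lambda-\mu\ne\pm1$. Both sides are polynomials, so all the coefficients $t^{(k)}$ commute. Since $\Pi=t^{(N)}$, the $H^{(k)}$ commute too. ∎

## 4. Sharpness

The proof of (a) covers every subset $S$ except the full set, which gives $H^{(0)}$. This exception is necessary, even for the set-theoretic solutions studied in [1].

**Proposition.** *There is a non-degenerate involutive set-theoretic solution $\check r$ on three points such that, for every $N\ge2$, the operator $H^{(0)}$ is not in the algebra generated by $\check r_{12},\dots,\check r_{N1}$ and $\Pi$.*

*Proof.* On $X=\{1,2,3\}$, let $\sigma_1=\sigma_2=\mathrm{id}$ and $\sigma_3=(1\,2)$. Let $V$ have basis $e_1,e_2,e_3$, and define

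$$
r(e_x\otimes e_y)=e_{\sigma_y(x)}\otimes e_{\sigma_x(y)},\qquad \check r=Pr.
$$

On a basis tensor, $r_{ij}$ preserves the set of positions labelled $3$. It applies powers of $(1\,2)$ that depend only on that set. Hence the $r_{ij}$ are commuting involutions. Also $PrP=r$. It follows that $\check r^2=1$ and

$$
\check r_{12}\check r_{23}\check r_{12}=P_{13}\,r_{23}r_{13}r_{12}=P_{13}\,r_{12}r_{13}r_{23}=\check r_{23}\check r_{12}\check r_{23}.
$$

The solution is non-degenerate because each $\sigma_x$ is a bijection.

The vector $w=e_1^{\otimes N}$ is fixed by $\Pi$ and by every $\check r_{n,n+1}$. So the algebra they generate preserves the line $\mathbb Cw$. On the other hand,

$$
r_{0N}\cdots r_{01}(e_x\otimes w)=e_x\otimes e_{\sigma_x(1)}^{\otimes N}.
$$

Taking the auxiliary trace gives

$$
H^{(0)}w=t^{(0)}w=2e_1^{\otimes N}+e_2^{\otimes N}\notin\mathbb Cw. \qquad ∎
$$
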